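\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pstar}{\mathcal{P}^*}
\newcommand{\Ginf}{G^{\infty}}
\newcommand{\Wc}{\{W(k)\}}
\newcommand{\bs}{\bar{S}}
\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}

\begin{document}
\title{Convergence of Balanced Random Stochastic Chains:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Touri and Nedi\'c proved that the backward products of independent random stochastic
matrices converge almost surely when the chain is balanced and strongly aperiodic, and
that rows in the same component of the infinite flow graph have the same limit. We give a
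short, self-contained proof under the same hypotheses. Our Lyapunov function is the
weighted Gini mean difference of the state. Its expected decrease is of first order in the
differences of the coordinates, so the increments of the dynamics are absolutely summable.
The weights stay away from zero because they lie in an explicit invariant polytope. The
proof also bounds the expected length of a trajectory in terms of the dimension and the
two constants in the hypotheses.
\end{abstract}

\section{Introduction}
Repeated averaging with time-varying weights underlies many algorithms for distributed
computation \cite{Tsitsiklis} and many models of opinion formation \cite{HK}. Its long-run
behavior is that of a backward product of stochastic matrices, a subject that goes back to
\cite{Hajnal,Wolfowitz,CS}. For independent random matrices, Touri and Nedi\'c
\cite[Theorem~1]{TN} proved a convergence theorem that requires no connectivity and no
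lower bound on the positive entries. Its two hypotheses, balancedness and strong
aperiodicity, involve only expectations.

Their proof has two parts. The first treats the class $\Pstar$ of chains that have a
uniformly positive absolute probability sequence. For such a chain, a weighted variance
controls a series of \emph{squared} differences of coordinates. Squares do not control the
increments of the dynamics, so convergence needs three further steps: an argument that
follows gaps between coordinates over successive time intervals, an $\ell_1$-approximation
by a block diagonal chain, and the equivalence of weak and strong ergodicity. The second
part places balanced chains in $\Pstar$. It treats matrices whose positive entries are
bounded below, removes this restriction by randomizing over the extreme points of a
polytope of matrices, and then applies Kolmogorov's compactness argument
\cite{Kolmogorov}.

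Several related arguments are known. Hendrickx and Tsitsiklis \cite{HT} treat
deterministic cut-balanced systems in continuous time through a geometrically weighted sum
of the sorted coordinates. Bolouki and Malham\'e develop this method in discrete time
\cite{BM1}, and also analyze deterministic $\Pstar$ chains through Sonin's
decomposition-separation theorem \cite{BM2}. Touri and Langbort \cite{TL} carry the sorting
method to adapted random chains, assuming that the diagonal entries are bounded below
\emph{almost surely}. That assumption is stronger than the aperiodicity in \cite{TN}, which
allows diagonal entries to vanish with positive probability; Section~\ref{sec:adapted}
shows that the difference is a real obstacle for the sorting method. Parasnis,
Franceschetti and Touri \cite{PFT} generalize the second part of the original proof by
characterizing the strongly aperiodic deterministic chains in $\Pstar$.

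This paper shortens both parts of the proof. Its contributions are: 1) a Lyapunov
inequality that controls \emph{absolute} differences, which makes the three further steps
unnecessary; 2) a one-step invariance lemma that replaces the second part; and 3) an
explicit bound on the expected length of a trajectory. The whole proof consists of three
short lemmas and a telescoping sum. Beyond elementary algebra and conditioning, it uses
only Jensen's inequality and monotone convergence.

Some of the ingredients are borrowed. We keep from \cite{TN} the plan of weighting a
Lyapunov function by absolute probabilities of the expected chain, and
Lemma~\ref{lem:gini} is a first-order counterpart of the quadratic relations in
\cite[Theorem~3]{TN} and \cite[Lemma~2]{NL}. The series that we bound is the discrete form
of the integral used to identify limits in \cite[Theorem~1(b)]{HT}, and is a weighted form
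of Chazelle's total $1$-energy \cite{Chazelle}. On vectors of zeros and ones, our function
is $q(1-q)$, where $q$ is the weighted density of ones, and its decrease is a standard
computation for the voter model (see \cite{CCC}). The Gini index is also a known Lyapunov
functional in mean-field exchange models (see \cite{Cao}). In Lemma~\ref{lem:polytope}, the
geometric scale is in the spirit of \cite{HT}, and the enlargement of a set by one index is
in the spirit of \cite{Lorenz}, \cite[Lemma~5]{TN} and the evolving sets of \cite{MP}. None
of these results is used as an input.

Section~\ref{sec:setting} gives the definitions and states the theorem.
Section~\ref{sec:dynamics} reduces it to a summability statement and introduces the
Lyapunov function. Section~\ref{sec:balanced} constructs the weights and completes the
proof. Section~\ref{sec:adapted}, which the proof does not need, discusses adapted chains,
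and Section~\ref{sec:conclusion} concludes.

\section{Problem Setting}\label{sec:setting}
Fix $m\geq2$ and let $[m]=\{1,\ldots,m\}$. A vector is \emph{stochastic} if its entries are
nonnegative and sum to one, and a matrix is stochastic if all its rows are. We write $e$
for the vector of ones, $e_1,\ldots,e_m$ for the standard basis, and $W_i$ for the $i$th
row of $W$. A set $S\subset[m]$ is \emph{nontrivial} if neither $S$ nor its complement
$\bs$ is empty. For a vector $\pi$ and a matrix $W$, put
\[\pi_S=\sum_{i\in S}\pi_i,\qquad W_{S\bs}=\sum_{i\in S,\,j\in\bs}W_{ij}.\]

An \emph{independent chain} is a sequence $\Wc_{k\geq1}$ of independent $m\times m$ random
stochastic matrices, not necessarily identically distributed. Following \cite{TN}, it is
\emph{strongly aperiodic} if, for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:aperiodic}
\EXP{W_{ii}(k)W_{ij}(k)}\geq\gamma\,\EXP{W_{ij}(k)}
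\qquad\text{for all $i\neq j$ and all $k\geq1$},
\end{equation}
and it is \emph{balanced} if, for some $\alpha>0$,
\begin{equation}\label{eq:balanced}
\EXP{W_{S\bs}(k)}\geq\alpha\,\EXP{W_{\bs S}(k)}
\qquad\text{for all nontrivial $S$ and all $k\geq1$}.
\end{equation}
Decreasing $\alpha$ preserves \eqref{eq:balanced}, so we take $\alpha\leq1$. The
\emph{infinite flow graph} $\Ginf$ is the random graph on $[m]$ in which distinct $i,j$ are
adjacent when $\sum_{k\geq1}(W_{ij}(k)+W_{ji}(k))=\infty$. Finally, for $k>t_0\geq0$, let
$W(k:t_0)=W(k)\cdots W(t_0+1)$.

\begin{theorem}[Touri and Nedi\'c \cite{TN}]\label{thm:main}
Suppose that the independent chain $\Wc$ is balanced and strongly aperiodic, and let
$t_0\geq0$. Almost surely, $W(k:t_0)$ tends to a stochastic matrix $W(\infty:t_0)$ as
$k\to\infty$, and $W_i(\infty:t_0)=W_j(\infty:t_0)$ whenever $i$ and $j$ lie in the same
connected component of $\Ginf$.
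\end{theorem}

In particular, the rank of the limit does not exceed the number of components of $\Ginf$.
We prove the theorem at the end of Section~\ref{sec:balanced}.

\section{Dynamic System Perspective}\label{sec:dynamics}
Given $t_0\geq0$ and a deterministic vector $v\in[0,1]^m$, consider the dynamics
\begin{equation}\label{eq:dynamics}
x(t_0)=v,\qquad x(k+1)=W(k+1)x(k)\quad\text{for $k\geq t_0$}.
\end{equation}
For $v=e_\ell$, the state $x(k)$ is the $\ell$th column of $W(k:t_0)$. We measure the
\emph{disagreement} at time $k$ by
\[D(k)=\sum_{i,j}W_{ij}(k+1)\,|x_i(k)-x_j(k)|.\]

\subsection{Why the Disagreement}
Summability of $D(k)$ gives both assertions of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:path}
On any sample path with $\sum_{k\geq t_0}D(k)<\infty$, the sequence $x(k)$ converges, and
its limit is constant on each connected component of $\Ginf$.
\end{lemma}
\begin{proof}
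Since $x_i(k+1)-x_i(k)=\sum_jW_{ij}(k+1)(x_j(k)-x_i(k))$, we have
\begin{equation}\label{eq:length}
\|x(k+1)-x(k)\|_1\leq D(k),
\end{equation}
so $x(k)$ converges. If coordinates $i$ and $j$ have different limits, then there is an
$\epsilon>0$ such that $D(k)\geq\epsilon\,(W_{ij}(k+1)+W_{ji}(k+1))$ for all large $k$.
Hence $i$ and $j$ are not adjacent in $\Ginf$.
\end{proof}

\subsection{A First-order Lyapunov Function}
For $x\in\R^m$ and a stochastic vector $\pi$, let
\[V(x,\pi)=\frac12\sum_{i,j}\pi_i\pi_j\,|x_i-x_j|.\]
This is half the Gini mean difference of $x$ with weights $\pi$. With $(x_i-x_j)^2$ in
place of $|x_i-x_j|$, it would be the weighted variance used in \cite{TN}.

\begin{lemma}\label{lem:gini}
The function $V$ has the following properties.
\begin{enumerate}[(a)]
\item For fixed $x$, it is concave on the set of stochastic vectors $\pi$. If
$x\in[0,1]^m$, then $0\leq V(x,\pi)\leq\frac14$.
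\item For every stochastic matrix $W$,
\[V(Wx,\pi)+\sum_{i,j}\pi_i^2\,W_{ii}W_{ij}\,|x_i-x_j|\leq V(x,W^T\pi).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number $|x_i-x_j|$ is the length of the set of $t\in\R$ for which exactly one of
$x_i,x_j$ exceeds $t$. Therefore
\[V(x,\pi)=\int_{\min_ix_i}^{\max_ix_i}q(t)\,(1-q(t))\,dt,
\qquad\text{where }q(t)=\sum_{i:\,x_i>t}\pi_i.\]
The integrand is concave in $\pi$ and takes values in $[0,\frac14]$.

(b) Let $y=Wx$ and $d_{ij}=\sum_{a,b}W_{ia}W_{jb}\,|x_a-x_b|$. Expanding the definition of
$V$ gives
\begin{equation}\label{eq:expand}
V(x,W^T\pi)=\frac12\sum_{i\neq j}\pi_i\pi_j\,d_{ij}+\frac12\sum_i\pi_i^2\,d_{ii}.
\end{equation}
Since $y_i-y_j=\sum_{a,b}W_{ia}W_{jb}(x_a-x_b)$, we have $d_{ij}\geq|y_i-y_j|$. So the first
term on the right of \eqref{eq:expand} is at least $V(y,\pi)$. In the second term, keeping
only the summands of $d_{ii}$ with $a=i$ or $b=i$ gives
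$d_{ii}\geq2\sum_jW_{ii}W_{ij}\,|x_i-x_j|$.
\end{proof}

\section{Balanced Chains}\label{sec:balanced}
To use Lemma~\ref{lem:gini} along the dynamics, we need weights that evolve backward under
the expected chain and remain bounded away from zero.

\subsection{Absolute Probability Vectors for Balanced Chains}
We bound the weights of all subsets simultaneously. Let $\delta=\min\{\gamma,\alpha/m\}$
and $\rho=\delta/(1+\delta)$, and define the polytope
\[\Pi=\left\{\pi\text{ stochastic}\;\middle|\;
\pi_S\geq\rho^{\,m-|S|}\text{ for all nonempty }S\subseteq[m]\right\}.\]
It contains $\frac1me$, because $\rho\leq\frac1m$. Every entry of a vector in $\Pi$ is at
least $p=\rho^{\,m-1}$.

\begin{lemma}\label{lem:polytope}
Let $A$ be a stochastic matrix with $A_{ii}\geq\gamma$ for all $i$ and
$A_{S\bs}\geq\alpha A_{\bs S}$ for all nontrivial $S$. If $\pi\in\Pi$, then
$A^T\pi\in\Pi$.
\end{lemma}
\begin{proof}
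The vector $A^T\pi$ is stochastic, so only nontrivial sets $S$ need to be checked. Let
$u=\max_{i\in S}\sum_{j\in\bs}A_{ij}$, and note that $u\leq1-\gamma$. The balance condition
for $\bs$ gives $A_{\bs S}\geq\alpha A_{S\bs}\geq\alpha u$, so some $\ell\in\bs$ has
$\sum_{j\in S}A_{\ell j}\geq\alpha u/m\geq\delta u$. Hence
\[(A^T\pi)_S=\sum_i\pi_i\sum_{j\in S}A_{ij}
\geq(1-u)\,\pi_S+\delta u\,\pi_\ell
=(1-u-\delta u)\,\pi_S+\delta u\,\pi_{S\cup\{\ell\}}.\]
The last two coefficients are nonnegative, since $0\leq\delta u\leq\gamma\leq1-u$. Using
$\pi\in\Pi$ and $\delta/\rho=1+\delta$, we obtain
\[(A^T\pi)_S\geq\rho^{\,m-|S|}\left(1-u-\delta u+\frac{\delta u}{\rho}\right)
=\rho^{\,m-|S|}.\qedhere\]
\end{proof}

\subsection{Summability of the Disagreement}
We now combine Lemmas~\ref{lem:gini} and~\ref{lem:polytope} over a finite time horizon.

\begin{theorem}\label{thm:bound}
Let $\Wc$ be an independent chain satisfying \eqref{eq:aperiodic} and \eqref{eq:balanced}.
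For every $t_0\geq0$ and $v\in[0,1]^m$, the dynamics \eqref{eq:dynamics} satisfies
\[\EXP{\sum_{k=t_0}^\infty D(k)}\leq\frac{1}{4\gamma p^2}.\]
\end{theorem}
\begin{proof}
Let $A(k)=\EXP{W(k)}$. Summing \eqref{eq:aperiodic} over $j\neq i$ and applying Jensen's
inequality gives
\[\gamma\,(1-A_{ii}(k))\leq\EXP{W_{ii}(k)(1-W_{ii}(k))}\leq A_{ii}(k)\,(1-A_{ii}(k)),\]
so $A_{ii}(k)\geq\gamma$ (trivially so if $A_{ii}(k)=1$). In view of \eqref{eq:balanced},
Lemma~\ref{lem:polytope} applies to every $A(k)$.

Fix $n>t_0$, and define deterministic vectors by
\[\pi(n)=\tfrac1me,\qquad\pi(k)=A^T(k+1)\,\pi(k+1)\quad\text{for $t_0\leq k<n$}.\]
They all lie in $\Pi$, so their entries are at least $p$. Let $\F_k$ be the
$\sigma$-algebra generated by $W(1),\ldots,W(k)$. The state $x(k)$ is $\F_k$-measurable,
while $W(k+1)$ is independent of $\F_k$. Thus, for $t_0\leq k<n$,
\begin{align}
\EXP{V(x(k+1),\pi(k+1))+\gamma p^2D(k)\mid\F_k}
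&\leq\EXP{V\big(x(k),W^T(k+1)\pi(k+1)\big)\mid\F_k}\nonumber\\
&\leq V(x(k),\pi(k)).\label{eq:step}
\end{align}
The first inequality follows from Lemma~\ref{lem:gini}(b), the bound $\pi_i(k+1)\geq p$,
and \eqref{eq:aperiodic}. The second follows from Lemma~\ref{lem:gini}(a) and Jensen's
inequality. Taking expectations and summing over $k$, we get
\[\gamma p^2\sum_{k=t_0}^{n-1}\EXP{D(k)}\leq V(v,\pi(t_0))\leq\frac14.\]
Neither $p$ nor $D(k)$ depends on $n$, so the claim follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bound}, almost surely $\sum_kD(k)<\infty$ for each of the initial
vectors $e_1,\ldots,e_m$. By Lemma~\ref{lem:path}, every column of $W(k:t_0)$ then converges
to a vector that is constant on each component of $\Ginf$. The limit matrix is stochastic
because the set of stochastic matrices is closed.
\end{proof}

By \eqref{eq:length}, we have also shown that the expected length
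$\EXP{\sum_k\|x(k+1)-x(k)\|_1}$ of a trajectory is at most $1/(4\gamma p^2)$, a constant
that depends only on $m$, $\alpha$ and $\gamma$.

\section{Connection to Adapted Chains}\label{sec:adapted}
The same argument gives the convergence and agreement assertions of
\cite[Theorem~4]{TN}, which concerns weakly aperiodic adapted chains in the class $\Pstar$.
Here the weights are part of the hypothesis and may be random.

\begin{proposition}\label{prop:adapted}
Let the stochastic matrices $W(k)$ and the stochastic vectors $\pi(k)$ be adapted to a
filtration $\{\F_k\}$. Suppose that there are constants $p,\gamma>0$ such that, almost
surely, for all $k\geq0$ and all $i\neq j$,
\begin{gather*}
\pi_i(k)\geq p,\qquad\EXP{W^T(k+1)\pi(k+1)\mid\F_k}=\pi(k),\\
\EXP{[W^T(k+1)W(k+1)]_{ij}\mid\F_k}\geq\gamma\,\EXP{W_{ij}(k+1)+W_{ji}(k+1)\mid\F_k}.
\end{gather*}
Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:bound} hold.
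\end{proposition}
\begin{proof}
Keep all of the last term in \eqref{eq:expand}. When the entries of $\pi$ are at least $p$,
this term is at least $p^2\sum_{a<b}[W^TW]_{ab}\,|x_a-x_b|$. With the last hypothesis, this
gives the first inequality of \eqref{eq:step}. The second is the conditional Jensen
inequality. The rest of both proofs is unchanged.
\end{proof}

In Theorem~\ref{thm:main}, on the other hand, independence cannot be replaced by the
conditional forms of \eqref{eq:aperiodic} and \eqref{eq:balanced}.

\begin{example}
Let $m=3$ and $x(0)=e_1$. Suppose that $x(k)$ has a coordinate equal to $1$ and a coordinate
equal to $0$, and let $a$ and $b$ be the first indices with $x_a(k)=1$ and $x_b(k)=0$.
Independently of the past, draw a uniformly random ordering $(r,s,t)$ of $\{1,2,3\}$, and
set
\[W_r(k+1)=e_a^T,\qquad W_s(k+1)=e_b^T,\qquad W_t(k+1)=\tfrac13e^T.\]
Then $x_r(k+1)=1$ and $x_s(k+1)=0$, so the construction continues. Given the past, each row
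equals $\frac13e^T$ with probability $\frac13$. Hence the conditional mean of
$W_{ij}(k+1)$ lies in $[\frac19,1]$, and that of $W_{ii}(k+1)W_{ij}(k+1)$ is at least
$\frac1{27}$. Thus \eqref{eq:aperiodic} and \eqref{eq:balanced} hold conditionally on the
past, with $\gamma=\frac1{27}$ and $\alpha=\frac19$. Yet, almost surely, every coordinate
takes each of the values $0$ and $1$ infinitely often.
\end{example}

The example also explains why our Lyapunov function varies with time. Suppose that a bounded
function $\Phi$ on $[0,1]^3$ and a constant $c>0$ satisfied
\[\EXP{\Phi(Wx)+c\sum_{i,j}W_{ij}\,|x_i-x_j|}\leq\Phi(x)\]
for every $x$ and every law of $W$ obeying \eqref{eq:aperiodic} and \eqref{eq:balanced} with
the above constants. Telescoping and Lemma~\ref{lem:path} would force the dynamics in the
example to converge. So no such $\Phi$ exists, and in particular no weighted sum of the
sorted coordinates has this property.

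\section{Conclusion}\label{sec:conclusion}
We have derived the convergence theorem for balanced, strongly aperiodic independent chains
from two one-step inequalities. Balancedness keeps the absolute probability vectors of the
expected chain inside a fixed polytope. Strong aperiodicity then makes the weighted Gini
mean difference decrease, in expectation, by at least a fixed multiple of the disagreement.
The disagreement is therefore summable, which yields both the existence of the limit and the
equality of its rows on the components of the infinite flow graph.

\end{document}
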